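\documentclass[letterpaper, 10 pt, conference]{ieeeconf}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tra}{\mathrm{Tr}_{\rm a}}
\newcommand{\Ls}{\mathcal{L}_{\rm s}}
\newcommand{\La}{\mathcal{L}_{\rm a}}
\newcommand{\Ez}{\mathbb{E}_0}

\begin{document}

\title{Reduced Filters of Size Independent of the Auxiliary for Continuously Monitored Non-Markovian Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-Markovian quantum system, the principal, can be modeled by coupling it to an auxiliary system so that the pair is Markovian. Under continuous monitoring, the conditional state of the principal is known to obey a stochastic Nakajima-Zwanzig equation. The kernel of this equation is random, and evaluating it along a measurement record requires solving a stochastic differential equation on the full principal-auxiliary space.

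It is shown here that the auxiliary can be removed from the online computation, to any accuracy $\epsilon$ on any interval $[0,T]$. The resulting filter propagates $N$ principal operators, and the auxiliary enters only through deterministic scalars that serve for all records and feedback laws. Let $g$ bound the coupling and $\kappa\ge g$ the rates of the principal. If the kernel decays in mean at rate $\gamma$, then $N$ is polynomial in $(1+gT)/\epsilon$, with degree of order $(1+g/\gamma)\log(e\kappa/g)$. This bound depends neither on the dimension of the auxiliary nor on the size of its internal generator, and requires no Gaussianity or weak coupling. Explicit conditions for the decay are given. A matching lower bound shows that, for $g\geq\gamma$ and sufficiently large $\kappa$, no linear filter improves the degree by more than a constant factor.
\end{abstract}

\section{Introduction}

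The state of a continuously monitored quantum Markov system, conditioned on the measurement record, is computed by a quantum filter \cite{BvHJ07,BG09}. A system whose environment has memory can be brought into this framework by a Markovian embedding. The system of interest, called the {\em principal}, is coupled to an {\em auxiliary} system that carries the memory, and the two are jointly Markovian \cite{DBG01,Nurd23}. The price is that the filter must track the auxiliary, whose dimension $n_{\rm a}$ is exponential in the number of its constituents.

Several ways of limiting this cost have been studied. Filters with suitable algebraic structure can be reduced exactly \cite{GPT25}, while Hankel rank obstructions to exact finite filters, and local bounds on approximate ones, are given in \cite{Eme26}. For Gaussian baths there are rigorous bounds on the number of modes or the bond dimension needed for a given accuracy \cite{VA23,HDW26}. Matching memory bounds on a fixed time window are known for certain classical dephasing fields \cite{Wang26}. For unmonitored reduced dynamics a polynomial count of equations is given in \cite{CL25}, but a filter must serve all records at once. Propagators of local lattice Hamiltonians have low-rank approximations \cite{MKVK26}. A bounded interaction alone, however, yields such approximations for evolved states and not in general for propagators \cite{Kim25}.

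For a general auxiliary, Nurdin \cite{Nurd25} derived an exact closed stochastic differential equation (SDE) of Nakajima-Zwanzig type for the reduced conditional state, and extended it to feedback and photon counting in \cite{Nurd26}. Its two-time kernel contains a stochastic exponential that acts on principal-auxiliary operators and must be integrated along each record. The dependence on $n_{\rm a}$ is thus moved into the kernel. Conditions for the decay of the memory were left aside in \cite{Nurd25}, and the efficient approximation of the kernel was raised there as a question.

In this paper it is shown that the random kernel can be replaced by a short linear combination, with deterministic coefficients, of propagators of the {\em uncoupled} principal (Theorem \ref{thm:main}). The number of terms is independent of $n_{\rm a}$ and of the internal dynamics of the auxiliary. It is polynomial in the inverse error, and also in the time horizon when the kernel decays exponentially. Lemma \ref{lem:decay} establishes this decay for a class of many-body auxiliaries, including some at arbitrary coupling strength. Theorem \ref{thm:lower} shows that the degree of the polynomial has the optimal order. The proofs adapt three known devices: the dyadic induction of the non-commutative sewing lemma \cite{FPM08}, thresholding of $p$-summable expansions \cite{DeV98}, and the counting of sign patterns of low-rank matrices \cite{AFR85}.

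\section{Preliminaries}
\label{sec:background}

\textbf{Notation.} The principal and auxiliary have Hilbert spaces $\mathfrak{h}_{\rm s}$ and $\mathfrak{h}_{\rm a}$ of finite dimensions $n_{\rm s}$ and $n_{\rm a}$, and $\Tra$ is the partial trace over $\mathfrak{h}_{\rm a}$. The trace, Hilbert-Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$. For superoperators, $\|\cdot\|_\diamond$ is the diamond norm and $\mathcal{I}$ is the identity. Operators and superoperators are identified with their ampliations. Logarithms are natural. The letters $c,C,c_0,C_1,C_2$ denote positive constants that depend {\em only on} $n_{\rm s}$, and $C$ may change from line to line.

The generator of the embedding is written as a sum of three Lindblad generators,
$$
\mathcal{L}(t)=\Ls(t)+\La+\mathcal{V}.
$$
Here $\Ls(t)$ acts on the principal, $\La$ acts on the auxiliary, and $\mathcal{V}$ collects all remaining Hamiltonians and dissipators. The initial state is $\rho_{\rm s}\otimes\rho_{\rm a}$, with $\La\rho_{\rm a}=0$. Auxiliary terms that do not preserve $\rho_{\rm a}$ are placed in $\mathcal{V}$.

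As in \cite{Nurd25}, a probe couples to a principal operator $L_0(t)$, whose dissipator is part of $\Ls(t)$, and homodyne detection produces a record $Y$ with filtration $(\mathscr{Y}_t)$. Put $\mathcal{G}(t)X=L_0(t)X+XL_0(t)^\dag$. Both $\Ls(t)$ and $L_0(t)$ may be predictable functionals of the record, which allows feedback. It is assumed that
\begin{equation}
\|\mathcal{V}\|_\diamond\le g,\quad \|\Ls(t)\|_\diamond\le\kappa,\quad \|L_0(t)\|^2\le\kappa, \label{eq:bounds}
\end{equation}
where $\kappa\ge g>0$ without loss of generality. Such a pair $(\Ls,L_0)$ is called {\em admissible}. No bound is imposed on $\La$. Throughout,
$$
\lambda=1+\log(\kappa/g).
$$

The linear form of the filter will be used \cite{BG09,BG12}. Let $Y$ be a Wiener process under a reference measure $\mathbb{P}_0$ with expectation $\Ez$, and let $\Xi_{t,r}$ be the propagator of
\begin{equation}
d\sigma_t=\mathcal{L}(t)\sigma_t\,dt+\mathcal{G}(t)\sigma_t\,dY_t,\quad \sigma_0=\rho_{\rm s}\otimes\rho_{\rm a}. \label{eq:linear}
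\end{equation}
Then $\Xi_{t,r}$ is completely positive and $\Ez[\Tr\,\Xi_{t,r}X\mid\mathscr{Y}_r]=\Tr X$. The physical measure $\mathbb{P}$, with expectation $\mathbb{E}$, has density $Z_t=\Tr\,\sigma_t>0$ on $\mathscr{Y}_t$. The conditional state of the principal is
$$
\varrho_{{\rm s},t}=x_t/Z_t,\qquad x_t=\Tra\sigma_t .
$$

Let $\mathcal{J}X=X\otimes\rho_{\rm a}$, $\mathcal{P}=\mathcal{J}\Tra$ and $\mathcal{Q}=\mathcal{I}-\mathcal{P}$. Note that $\|\mathcal{Q}\|_\diamond\le2$ and that $\mathcal{Q}$ commutes with $\Ls$, $\mathcal{G}$ and $\La$. Put $\pi_t=\Tr(\mathcal{G}(t)\varrho_{{\rm s},t})$ and $dI_t=dY_t-\pi_tdt$. The main result of \cite{Nurd25} states, for this projection, that $\varrho^p_t=\mathcal{J}\varrho_{{\rm s},t}$ satisfies
\begin{align}
d\varrho^p_t&=\Big(\mathcal{PL}(t)\varrho^p_t+\int_0^t\mathcal{K}_{\rm s}(t,r)\varrho^p_r\,dr\Big)dt\notag\\
&\quad+(\mathcal{G}(t)-\pi_t)\varrho^p_t\,dI_t. \label{eq:NZ}
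\end{align}
The kernel is $\mathcal{K}_{\rm s}(t,r)=\mathcal{PL}(t)\mathcal{Q}\Phi_{t,r}\mathcal{QL}(r)\mathcal{P}$, where $\Phi_{r,r}=\mathcal{I}$ and
\begin{equation}
d\Phi_{t,r}=\big(\mathcal{QL}(t)\mathcal{Q}\,dt+(\mathcal{G}(t)-\pi_t)dI_t\big)\Phi_{t,r}. \label{eq:Phi}
\end{equation}

\section{Main results}
\label{sec:results}

Let $\mathcal{U}_{t,r}$ and $\Theta_{t,r}$ be the propagators of \eqref{eq:linear} with $\mathcal{L}$ replaced by $\Ls$ and by $\Ls+\La+\mathcal{QV}$, respectively. Thus $\mathcal{U}$ is the linear filter of the uncoupled principal. Also let $\mathcal{E}_t=e^{t\La}$, which commutes with $\mathcal{U}$.

A $\mathscr{Y}_t$-measurable random superoperator $\mathcal{X}$ attached to an interval $[r,t]$ will be measured by the least constant $\nn{\mathcal{X}}$ such that
$$
\Ez\|\mathcal{X}\xi\|_1\le\nn{\mathcal{X}}\,\Ez\|\xi\|_1
$$
for all $\mathscr{Y}_r$-measurable operators $\xi$ in its domain. This norm is submultiplicative along consecutive intervals, and is at most $\|\mathcal{X}\|_\diamond$ for deterministic $\mathcal{X}$. The following estimates are routine.

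\begin{lemma}
\label{lem:basic}
On principal-auxiliary operators, $\nn{\Xi_{t,r}}\le1$, $\nn{\mathcal{U}_{t,r}}\le1$ and $\nn{\Theta_{t,r}}\le e^{2g(t-r)}$. If $\kappa(t-r)\le1$ then
$$
\nn{\mathcal{U}_{t,r}-\mathcal{I}}+\nn{\Theta_{t,r}-\mathcal{E}_{t-r}}\le C\sqrt{\kappa(t-r)}.
$$
\end{lemma}
\begin{proof}
For $\xi\ge0$ we have $\Ez\|\Xi_{t,r}\xi\|_1=\Ez\|\xi\|_1$. A self-adjoint $\xi$ is split into its positive and negative parts. For general $\xi$, adjoin an idle qubit and use the self-adjoint operator $\xi\otimes|0\rangle\langle1|+\xi^\dag\otimes|1\rangle\langle0|$, whose trace norm is $2\|\xi\|_1$. The bound for $\mathcal{U}$ is the case $\La=\mathcal{V}=0$.

As an $n_{\rm s}^2\times n_{\rm s}^2$ matrix, $\mathcal{U}$ solves a linear SDE with coefficients bounded by $C\kappa$ and $C\sqrt\kappa$. The It\^o isometry and Gronwall's inequality give $\Ez[\|\mathcal{U}_{t,r}-\mathcal{I}\|_\diamond^2\mid\mathscr{Y}_r]\le C\kappa(t-r)$ when $\kappa(t-r)\le1$. The claims for $\Theta$ follow by iterating
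\begin{equation}
\Theta_{t,r}=\mathcal{E}_{t-r}\mathcal{U}_{t,r}+\int_r^t\mathcal{E}_{t-s}\mathcal{U}_{t,s}\mathcal{QV}\Theta_{s,r}\,ds \label{eq:duhamel}
\end{equation}
and using $g\le\kappa$.
\end{proof}

The next lemma puts \eqref{eq:NZ} in linear form. Define the following maps on principal operators:
$$
\bar{\mathcal{V}}=\Tra\mathcal{VJ},\qquad \mathcal{K}(t,r)=\Tra\mathcal{V}\Theta_{t,r}\mathcal{QVJ}.
$$

\begin{lemma}
\label{lem:kernel}
The process $x$ satisfies
\begin{align}
dx_t&=\Big((\Ls(t)+\bar{\mathcal{V}})x_t+\int_0^t\mathcal{K}(t,r)x_r\,dr\Big)dt\notag\\
&\quad+\mathcal{G}(t)x_t\,dY_t, \label{eq:linNZ}
\end{align}
and $\mathcal{K}_{\rm s}(t,r)\mathcal{J}=(Z_r/Z_t)\mathcal{JK}(t,r)$. Consequently $\nn{\mathcal{K}(t,r)}$ is the least $a$ such that $\mathbb{E}\|\mathcal{K}_{\rm s}(t,r)\mathcal{J}\xi\|_1\le a\,\mathbb{E}\|\xi\|_1$ for all $\mathscr{Y}_r$-measurable $\xi$.
\end{lemma}
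\begin{proof}
Applying $\mathcal{Q}$ to \eqref{eq:linear} and varying constants gives $\mathcal{Q}\sigma_t=\int_0^t\Theta_{t,r}\mathcal{QVJ}x_r\,dr$. Substitution in the partial trace of \eqref{eq:linear} gives \eqref{eq:linNZ}. Since $dZ_t=Z_t\pi_tdY_t$, we have $d(Z_t^{-1})=-Z_t^{-1}\pi_tdI_t$. By It\^o's rule, $(Z_r/Z_t)\Theta_{t,r}$ then solves \eqref{eq:Phi} on the range of $\mathcal{Q}$. Also $\mathcal{PLQ}=\mathcal{PVQ}$ and $\mathcal{QLP}=\mathcal{QVP}$, which proves the identity. Finally, $\mathbb{E}\|\mathcal{K}_{\rm s}\mathcal{J}\xi\|_1=\Ez\|\mathcal{K}Z_r\xi\|_1$ and $\mathbb{E}\|\xi\|_1=\Ez\|Z_r\xi\|_1$.
\end{proof}

Bounds on $\nn{\mathcal{K}}$ are therefore exactly bounds in mean, under the physical measure, on the kernel of \cite{Nurd25}.

The propagator $\Theta$ will now be separated into random principal factors and deterministic auxiliary factors. Fix a step $h$ and the grid $t_n=nh$. For an interval $\Delta=[r,t]$ with endpoints on the grid write $\mathcal{U}_\Delta=\mathcal{U}_{t,r}$ and $\Theta_\Delta=\Theta_{t,r}$. Let $\mathcal{S}_\alpha$ range over the $n_{\rm s}^4$ maps $X\mapsto|i\rangle\langle j|X|k\rangle\langle l|$ on principal operators.

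A {\em string} on $\Delta$ is a time-ordered product of maps $\mathcal{S}_\alpha$ and of factors $\mathcal{U}_{\Delta'}$ or $[\mathcal{U}_{\Delta'},\mathcal{S}_\alpha]$, where the grid intervals $\Delta'$ partition $\Delta$. A string involves only the principal. It can be applied to an operator in real time while storing at most two principal operators. Indeed, for a commutator acting on $X$ one propagates $X$ and $\mathcal{S}_\alpha X$ by $\mathcal{U}$ and recombines them at the end of $\Delta'$.

\begin{lemma}
\label{lem:compress}
There is $c_0\in(0,1]$ with the following property. Let $\kappa h\le c_0$, $\ell>0$ and $0<\eta\le1$. For each grid interval $\Delta$ of length at most $\ell$ there is a sum $\widehat\Theta_\Delta=\sum_\nu\mathcal{A}_\nu\otimes\mathcal{B}_\nu$ of at most $N_0$ terms, with strings $\mathcal{A}_\nu$ and deterministic auxiliary superoperators $\mathcal{B}_\nu$, such that
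\begin{align}
\nn{\Theta_\Delta-\widehat\Theta_\Delta}&\le\eta+Cg\ell e^{2g\ell}\sqrt{\kappa h}, \label{eq:comp-err}\\
\log N_0&\le C\lambda\big(1+g\ell+\log(1/\eta)\big). \label{eq:comp-size}
\end{align}
The choice of strings does not depend on the auxiliary. Neither this choice nor the $\mathcal{B}_\nu$ depend on the admissible pair or on the position of $\Delta$.
\end{lemma}
\begin{proof}
{\em Step 1: splitting.} Put $\mathcal{F}_\tau=e^{\tau(\La+\mathcal{QV})}$, and $\mu_\Delta=\mathcal{F}_\tau\mathcal{U}_\Delta$ when $\Delta$ has length $\tau$. Let $\Pi_\Delta$ be the time-ordered product of the $\mu$'s of the cells of length $h$ in $\Delta$. For one cell $\Delta=[r,r+h]$, equation \eqref{eq:duhamel} and Duhamel's formula for $\mathcal{F}_h$ give
\begin{align*}
\Theta_\Delta-\mu_\Delta=\int_0^h\mathcal{E}_{h-v}\big(&\mathcal{U}_{r+h,r+v}\mathcal{QV}\Theta_{r+v,r}\\
&-\mathcal{QVF}_v\mathcal{U}_\Delta\big)dv.
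\end{align*}
By Lemma \ref{lem:basic} and $\|\mathcal{F}_v-\mathcal{E}_v\|_\diamond\le e^{2gv}-1$, both products in the bracket are within $Cg\sqrt{\kappa h}$ of $\mathcal{QVE}_v$. Hence $\nn{\Theta_\Delta-\mu_\Delta}\le Cgh\sqrt{\kappa h}$. Telescoping over at most $\ell/h$ cells gives, for general $\Delta$,
\begin{equation}
\nn{\Theta_\Delta-\Pi_\Delta}\le Cg\ell e^{2g\ell}\sqrt{\kappa h}. \label{eq:trotter}
\end{equation}

{\em Step 2: costs.} Let $p=1-1/(4\lambda)\in[3/4,1)$. An {\em expansion} is a finite sum $\sum_\nu\mathcal{A}_\nu\otimes\mathcal{B}_\nu$ of the stated type, in which each term carries a weight $\omega_\nu\ge\nn{\mathcal{A}_\nu}\,\|\mathcal{B}_\nu\|_\diamond$. Its {\em cost} is $\sum_\nu\omega_\nu^p$. Costs add under sums. They multiply under products along consecutive intervals, if weights are multiplied.

Let $\kappa\tau\le1$. Taking matrix elements of $\mathcal{F}_\tau-\mathcal{E}_\tau$ on the principal gives
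$$
\mathcal{F}_\tau=\mathcal{I}\otimes\mathcal{E}_\tau+\sum_\alpha\mathcal{S}_\alpha\otimes\mathcal{B}_{\alpha,\tau},\quad\|\mathcal{B}_{\alpha,\tau}\|_\diamond\le7g\tau.
$$
With the weights $1$ and $7g\tau$, the map $\mu_\Delta$ has cost at most $1+a(\tau)$, where $a(\tau)=n_{\rm s}^4(7g\tau)^p$.

Let $\Delta$ consist of $\Delta_1$ followed by $\Delta_2$, each of length $\tau$. Since $\mathcal{E}_\tau$ commutes with $\mathcal{U}$,
\begin{equation}
\mu_{\Delta_2}\mu_{\Delta_1}-\mu_\Delta=\mathcal{F}_\tau\sum_\alpha\big([\mathcal{U}_{\Delta_2},\mathcal{S}_\alpha]\otimes\mathcal{B}_{\alpha,\tau}\big)\mathcal{U}_{\Delta_1}. \label{eq:defect}
\end{equation}
The commutators equal $[\mathcal{U}_{\Delta_2}-\mathcal{I},\mathcal{S}_\alpha]$, so by Lemma \ref{lem:basic} they may be given the weight $C\sqrt{\kappa\tau}$. Thus \eqref{eq:defect} has cost at most $C_1\beta(\tau)$, where
$$
\beta(\tau)=(g\tau\sqrt{\kappa\tau})^p.
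$$

{\em Step 3: dyadic induction.} For $\Delta$ of length $\tau=2^ih$ put $D_\Delta=\Pi_\Delta-\mu_\Delta$. Then $D_\Delta=0$ for $i=0$, and
\begin{align*}
D_\Delta&=(\mu_{\Delta_2}\mu_{\Delta_1}-\mu_\Delta)+D_{\Delta_2}\mu_{\Delta_1}\\
&\quad+\mu_{\Delta_2}D_{\Delta_1}+D_{\Delta_2}D_{\Delta_1}.
\end{align*}
This defines expansions of $D_\Delta$ whose costs $b(\tau)$ satisfy $b(h)=0$ and
$$
b(2\tau)\le C_1\beta(\tau)+\big(2+2a(\tau)+b(\tau)\big)b(\tau).
$$
Because $g\le\kappa$ and $p\ge3/4$, we can choose $c_0$ so that $2a(\tau)+20C_1\beta(\tau)\le0.1$ whenever $\kappa\tau\le c_0$. If $b(\tau)\le20C_1\beta(\tau)$ for such a $\tau$, then
$$
b(2\tau)\le43C_1\beta(\tau)\le20C_1\beta(2\tau),
$$
since $\beta(2\tau)\ge2^{9/8}\beta(\tau)>2.18\,\beta(\tau)$. By induction, $\Pi_\Delta$ has cost at most $1+C(g\tau)^p$ for all $\tau=2^ih\le c_0/\kappa$.

Let $\tau_0$ be the largest such length, so $\tau_0>c_0/(2\kappa)$. A general $\Delta$ splits into at most $\ell/\tau_0$ intervals of length $\tau_0$ and some intervals of distinct lengths $2^{-i}\tau_0$. The logarithm of the cost of $\Pi_\Delta$ is therefore at most
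$$
Cg\ell(g\tau_0)^{p-1}+C\sum_{i\ge1}(2^{-i}g\tau_0)^p\le C(1+g\ell),
$$
because $(g\tau_0)^{p-1}\le(2\kappa/(c_0g))^{1/(4\lambda)}\le C$.

{\em Step 4: thresholding.} Let $A=e^{C(1+g\ell)}$ be this bound on the cost, and let $\theta=(\eta/A)^{4\lambda}$. Define $\widehat\Theta_\Delta$ by keeping the terms of $\Pi_\Delta$ with weight at least $\theta$. There are at most $A\theta^{-p}\le A/\theta$ of them, which gives \eqref{eq:comp-size}. The discarded weights sum to at most $A\theta^{1-p}=\eta$, which with \eqref{eq:trotter} gives \eqref{eq:comp-err}. The weights involve only $n_{\rm s},g,\kappa$ and lengths of intervals, so the last assertions hold.
\end{proof}

The reduced filter can now be described. Given a memory length $\ell=Jh$, set $\hat x_0=\rho_{\rm s}$ and
\begin{align}
\hat x_{n+1}&=\mathcal{U}_{t_{n+1},t_n}\hat x_n+\hat u_n, \label{eq:filter}\\
\hat u_n&=h\bar{\mathcal{V}}\hat x_n+\sum_{0\le j<\min(J,n)}\ \sum_\nu c_{j\nu}\mathcal{A}^{(n)}_{j\nu}\hat x_{n-1-j}. \notag
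\end{align}
Here $c_{j\nu}\in\mathbb{C}$, and $\mathcal{A}^{(n)}_{j\nu}$ is a fixed string $\mathcal{A}_{j\nu}$ translated to $[t_{n-j},t_n]$. The estimate $\hat\varrho_t$ is the self-adjoint part of $\hat x_{\lfloor t/h\rfloor}$ divided by its trace norm, with $0/0=0$. The {\em size} $N$ of the filter is the number of principal operators that it stores. Between grid points each of them is either constant or follows the SDE of the uncoupled principal, and at grid points they undergo a deterministic linear map.

The memory that is neglected on $[0,T]$ is measured by
$$
\zeta(\ell)=\frac1g\sup_{\ell\le t\le T}\int_0^{t-\ell}\nn{\mathcal{K}(t,r)}\,dr.
$$

\begin{theorem}
\label{thm:main}
Let $0<\ell\le T$ and $0<\epsilon\le1$. There is a filter \eqref{eq:filter} whose size satisfies
\begin{equation}
\log N\le C\lambda\Big(1+g\ell+\log\frac{1+gT}{\epsilon}\Big) \label{eq:size}
\end{equation}
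such that, for every $\rho_{\rm s}$ and every admissible pair with $\zeta(\ell)\le c\epsilon/(1+gT)^2$,
\begin{equation}
\sup_{t\le T}\mathbb{E}\|\varrho_{{\rm s},t}-\hat\varrho_t\|_1\le\epsilon. \label{eq:error}
\end{equation}
The step $h$ and the strings depend only on $n_{\rm s},g,\kappa,\ell,T,\epsilon$. The scalars $c_{j\nu}$ depend in addition only on $\La,\mathcal{V},\rho_{\rm a}$. In particular:
\begin{enumerate}
\item With no assumption on the kernel, \eqref{eq:error} is achieved with $N\le(e^{1+gT}/\epsilon)^{C\lambda}$.
\item If, for some $M\ge1$ and $\gamma>0$,
\begin{equation}
\nn{\mathcal{K}(t,r)}\le Mg^2e^{-\gamma(t-r)},\quad 0\le r\le t, \label{eq:decay}
\end{equation}
then \eqref{eq:error} is achieved with
\begin{equation}
N\le\Big(\frac{2M(1+gT)}{\epsilon}\Big)^{C\lambda(1+g/\gamma)}. \label{eq:poly}
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
{\em Step 1: construction.} Let $\eta$ and $h=\ell/J\le c_0/\kappa$ be parameters to be fixed in Step 4. Put
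$$
\mathcal{C}=\int_0^h\Tra\mathcal{VE}_v\,dv,\qquad\mathcal{R}=\int_0^h\mathcal{E}_v\mathcal{QVJ}\,dv,
$$
so $\|\mathcal{C}\|_\diamond\le gh$ and $\|\mathcal{R}\|_\diamond\le2gh$. Define the strings and scalars by
$$
\sum_\nu c_{j\nu}\mathcal{A}^{(n)}_{j\nu}=\mathcal{C}\,\widehat\Theta_{[t_{n-j},t_n]}\,\mathcal{R},
$$
with $\widehat\Theta=\mathcal{I}$ for $j=0$. To see that the right side has this form, write $\mathcal{C}=\sum_\alpha\mathcal{S}_\alpha\otimes\varphi_\alpha$ and $\mathcal{R}=\sum_\beta\mathcal{S}_\beta\otimes X_\beta$, with auxiliary operators $X_\beta$ and linear functionals $\varphi_\alpha$. A term $\mathcal{A}\otimes\mathcal{B}$ then contributes $\sum_{\alpha,\beta}\varphi_\alpha(\mathcal{B}X_\beta)\mathcal{S}_\alpha\mathcal{A}\mathcal{S}_\beta$.

There are at most $n_{\rm s}^8N_0$ strings for each $j$, and at most $J$ translates of each are in progress at any time. Four more operators hold $\hat x_n$, $\hat x_{n-1}$, $\hat u_n$ and $\mathcal{U}_{t,t_n}\hat x_n$. Hence
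\begin{equation}
N\le2n_{\rm s}^8J^2N_0+4. \label{eq:count}
\end{equation}

{\em Step 2: local error.} Write $\xi_t=\hat x_{\lfloor t/h\rfloor}$ and $\zeta=\zeta(\ell)$, and assume $\zeta\le1$. Put
\begin{align*}
u_s&=\bar{\mathcal{V}}\xi_s+\int_0^s\mathcal{K}(s,r)\xi_r\,dr,\\
\delta&=\zeta+(1+g\ell)^2e^{2g\ell}\sqrt{\kappa h}+g\ell\eta.
\end{align*}
Suppose inductively that $\Ez\|\hat x_i\|_1\le2$ for $i\le n$. In this step and the next, all times lie in $[0,\min(t_{n+1},T)]$. Lemma \ref{lem:basic} gives $\nn{\mathcal{K}(s,r)}\le2g^2e^{2g(s-r)}$. Splitting the integral in $u_s$ at $s-\ell$ yields $\Ez\|u_s\|_1\le6ge^{2g\ell}$ for $s<t_{n+1}$. We claim that on every cell
\begin{equation}
\Ez\Big\|\int_{t_i}^{t_{i+1}}\mathcal{U}_{t_{i+1},s}u_s\,ds-\hat u_i\Big\|_1\le Cgh\delta. \label{eq:local}
\end{equation}

Replacing $\mathcal{U}_{t_{i+1},s}$ by $\mathcal{I}$ costs $Cghe^{2g\ell}\sqrt{\kappa h}$. The term $\bar{\mathcal{V}}\xi_s$ then integrates exactly to $h\bar{\mathcal{V}}\hat x_i$. In the remaining double integral, the range $r>t_i$ contributes at most $Cg^2h^2\le Cgh\sqrt{\kappa h}$, and the range $r<t_i-\ell$ at most $2gh\zeta$.

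It remains to treat $r\in[t_{i-1-j},t_{i-j})$ for $0\le j<\min(J,i)$. There $\xi_r=\hat x_{i-1-j}$ and
$$
\mathcal{K}(s,r)=\Tra\mathcal{V}\,\Theta_{s,t_i}\Theta_{t_i,t_{i-j}}\Theta_{t_{i-j},r}\,\mathcal{QVJ}.
$$
Replacing the two outer propagators by $\mathcal{E}_{s-t_i}$ and $\mathcal{E}_{t_{i-j}-r}$ changes this by at most $Cg^2e^{2g\ell}\sqrt{\kappa h}$ in norm. Integration over $s$ and $r$ then gives $\mathcal{C}\Theta_{t_i,t_{i-j}}\mathcal{R}\hat x_{i-1-j}$. Replacing $\Theta$ by $\widehat\Theta$ in this expression costs $4g^2h^2$ times the right side of \eqref{eq:comp-err}. Summing over at most $\ell/h$ values of $j$ proves \eqref{eq:local}.

{\em Step 3: global error.} Introduce
\begin{align*}
\tilde x_t&=\mathcal{U}_{t,0}\rho_{\rm s}+\int_0^t\mathcal{U}_{t,s}u_s\,ds,\\
\tilde y_t&=\int_0^t\Theta_{t,r}\mathcal{QVJ}\xi_r\,dr.
\end{align*}
By \eqref{eq:filter}, \eqref{eq:local} and $\nn{\mathcal{U}}\le1$, we have $\Ez\|\tilde x_{t_i}-\hat x_i\|_1\le CgT\delta$. For $t\in[t_i,t_{i+1})$,
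\begin{align*}
\tilde x_t-\xi_t&=\mathcal{U}_{t,t_i}(\tilde x_{t_i}-\hat x_i)+(\mathcal{U}_{t,t_i}-\mathcal{I})\hat x_i\\
&\quad+\int_{t_i}^t\mathcal{U}_{t,s}u_s\,ds.
\end{align*}
Hence, at all times considered,
\begin{equation}
\Ez\|\tilde x_t-\xi_t\|_1\le C(1+gT)\delta. \label{eq:residual}
\end{equation}

Now $u_t=\Tra\mathcal{V}(\mathcal{J}\xi_t+\tilde y_t)$, $\Tra\tilde y_t=0$ and $\La\mathcal{J}=0$. Adding the SDEs of $\mathcal{J}\tilde x$ and $\tilde y$ shows that $\tilde\sigma=\mathcal{J}\tilde x+\tilde y$ satisfies $\tilde\sigma_0=\sigma_0$ and
$$
d\tilde\sigma_t=\mathcal{L}(t)\tilde\sigma_tdt+\mathcal{G}(t)\tilde\sigma_tdY_t+\mathcal{VJ}(\xi_t-\tilde x_t)dt.
$$
This is \eqref{eq:linear} with a forcing term. Since $\nn{\Xi}\le1$,
$$
\Ez\|\tilde x_t-x_t\|_1\le g\int_0^t\Ez\|\xi_s-\tilde x_s\|_1ds.
$$
Together with \eqref{eq:residual} this gives, for some $C_2\ge1$,
\begin{equation}
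\Ez\|\xi_t-x_t\|_1\le C_2(1+gT)^2\delta. \label{eq:global}
\end{equation}

{\em Step 4: parameters.} Take $c=1/(6C_2)$, $\epsilon'=c\epsilon/(1+gT)^2$ and $\eta=\epsilon'/(1+g\ell)$. Let $J$ be the least integer for which $\kappa h\le c_0$ and the middle term of $\delta$ is at most $\epsilon'$. Then $\delta\le3\epsilon'$, and \eqref{eq:global} is at most $\epsilon/2$. As $\Ez\|x_t\|_1=1$, this closes the induction. Moreover,
$$
J\le1+C\kappa\ell(1+g\ell)^4e^{4g\ell}(1+gT)^4\epsilon^{-2},
$$
so \eqref{eq:size} follows from \eqref{eq:comp-size} and \eqref{eq:count}.

Let $\xi'_t$ be the self-adjoint part of $\xi_t$. Since $Z_t=\|x_t\|_1$,
$$
\|x_t-Z_t\hat\varrho_t\|_1\le\|x_t-\xi_t'\|_1+\big|\|\xi'_t\|_1-Z_t\big|\le2\|x_t-\xi_t\|_1.
$$
Taking $\Ez$ gives \eqref{eq:error}.

For the first special case take $\ell=T$, so that $\zeta=0$. For the second, \eqref{eq:decay} gives $\zeta(\ell)\le MgTe^{-\gamma\ell}$. It therefore suffices to take the smaller of $T$ and $\gamma^{-1}\log(M(1+gT)^3/(c\epsilon))$ for $\ell$.
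\end{proof}

The reason that $\La$ plays no role is as follows. The auxiliary evolution is never approximated, since it commutes with the principal evolution and is absorbed exactly into the scalars. Only the times at which the coupling acts on the principal must be resolved. Moving one interaction by $\tau$ has an effect of order $\sqrt{\kappa\tau}$, and these small factors multiply when several interactions are refined. Thus only a few of them need fine resolution at once. Keeping all terms with up to $O(\log(1/\epsilon))$ interactions on the fine grid would instead give a count whose logarithm is quadratic in $\log(1/\epsilon)$.

Some consequences are worth noting. If a density operator is required, replacing $\hat\varrho_t$ by the nearest one at most doubles the error. The same filter serves all feedback laws that satisfy the bound on $\zeta$, including laws computed from its own output. For a terminal cost operator $O$ with $\|O\|\le1$, the proof gives
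$$
|\mathbb{E}\,\Tr(O\varrho_{{\rm s},T})-\Ez\Tr(O\xi'_T)|\le\epsilon/2
$$
for each such law. A law that is optimal among them for the reduced model is thus within $\epsilon$ of optimal for the embedding.

The next lemma gives conditions for \eqref{eq:decay} that are uniform in $n_{\rm a}$ and in the feedback law. For $\rho_{\rm a}>0$ let $\|X\|_\rho^2=\Tr(X^\dag X\rho_{\rm a}^{-1})$, and use the same symbol for the induced norm of superoperators.

\begin{lemma}
\label{lem:decay}
Suppose that $\rho_{\rm a}>0$ and $\|\mathcal{E}_tX\|_\rho\le e^{-\gamma_{\rm a}t}\|X\|_\rho$ for all traceless $X$ and $t\ge0$.
\begin{enumerate}
\item Let $\mathcal{V}=\sum_i\mathcal{X}_i\otimes\mathcal{Y}_i$ with $\sum_i\|\mathcal{X}_i\|_\diamond\|\mathcal{Y}_i\|_\rho\le g<\gamma_{\rm a}$. Then \eqref{eq:decay} holds with $M=1$ and $\gamma=\gamma_{\rm a}-g$, for any measurement strength.
\item Let $\rho_{\rm a}=I/n_{\rm a}$ and $\mathcal{V}=-i[H_{\rm sa},\cdot]$ with $2\|H_{\rm sa}\|\le g$. Let $\Ls(t)$ consist of a Hamiltonian term and the probe dissipator, with $\|L_0(t)\|^2\le\kappa_0<\gamma_{\rm a}/4$. Then \eqref{eq:decay} holds with $M=\sqrt{n_{\rm s}}$ and $\gamma=\gamma_{\rm a}-4\kappa_0$, for any coupling strength.
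\end{enumerate}
\end{lemma}
\begin{proof}
1) On auxiliary operators, $\mathcal{Q}$ is the orthogonal projection onto the traceless ones for $\|\cdot\|_\rho$. Also $\|\rho_{\rm a}\|_\rho=1$ and $|\Tr X|\le\|X\|_\rho$. Iterate \eqref{eq:duhamel} in the definition of $\mathcal{K}(t,r)$. Each term of order $j$ is an integral over $j$ ordered times of a scalar multiplied by a product of $\mathcal{U}$'s and $j+2$ maps $\mathcal{X}_i$. The scalar has the form $\Tr(\mathcal{YEQY}\cdots\mathcal{EQY}\rho_{\rm a})$ and is bounded by $e^{-\gamma_{\rm a}(t-r)}\prod\|\mathcal{Y}_i\|_\rho$. By Lemma \ref{lem:basic}, order $j$ contributes at most $g^{j+2}e^{-\gamma_{\rm a}(t-r)}(t-r)^j/j!$. Summing over $j$ gives the claim.

2) The process $y_t=\Theta_{t,r}\mathcal{QVJ}\xi$ stays in the range of $\mathcal{Q}$, which is now a Hilbert-Schmidt orthogonal projection. The Hamiltonian terms, including $\mathcal{QV}$, therefore do not contribute to the drift of $\|y_t\|_2^2$. The probe dissipator and the It\^o correction each contribute at most $4\kappa_0\|y_t\|_2^2$, and $\La$ contributes at most $-2\gamma_{\rm a}\|y_t\|_2^2$. Thus $\Ez[\|y_t\|_2\mid\mathscr{Y}_r]\le e^{-\gamma(t-r)}\|y_r\|_2$. Finally, $\|y_r\|_2\le g\|\xi\|_1/\sqrt{n_{\rm a}}$ and $\|\Tra\mathcal{V}y_t\|_1\le g\sqrt{n_{\rm s}n_{\rm a}}\|y_t\|_2$.
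\end{proof}

For example, let the auxiliary consist of $L$ spins with an arbitrary Hamiltonian, each depolarized at rate $\gamma_{\rm a}$. A Pauli product of weight $w$ is damped at rate $w\gamma_{\rm a}$, so the hypothesis of the lemma holds with $\rho_{\rm a}=I/2^L$. The embedding propagates $4^L$ principal operators, and evaluating the kernel in \eqref{eq:NZ} from \eqref{eq:Phi} requires at least as many. In either case of the lemma, the bound \eqref{eq:poly} does not involve $L$.

It remains to show that the degree in \eqref{eq:poly} is not an artifact of the construction. A {\em linear filter of dimension} $D$ is a process $v_t\in\mathbb{R}^D$ with deterministic initial value that solves
$$
dv_t=A(t)v_tdt+G(t)v_tdY_t
$$
with deterministic bounded coefficients, apart from deterministic linear maps applied at finitely many fixed times. Its estimate $\hat\varrho_t$ is a nonnegative, possibly record-dependent, multiple of a self-adjoint operator given by a deterministic linear function of $v_t$. Without feedback, \eqref{eq:filter} is of this type with $D=2n_{\rm s}^2N$. So is the filter of any other finite-dimensional Markovian embedding.

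\begin{theorem}
\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $g\ge\gamma>0$ and $\kappa\ge Cg(1+\log(g/\gamma))^2$, and let $\epsilon$ be sufficiently small in terms of $g,\gamma,\kappa$. Then there are a time $T\le\gamma^{-1}\log(1/\epsilon)$ and a time-independent embedding with $n_{\rm s}=4$, satisfying \eqref{eq:bounds} and \eqref{eq:decay} with $M=1$, such that every linear filter with $\mathbb{E}\|\varrho_{{\rm s},T}-\hat\varrho_T\|_1\le\epsilon$ has dimension
$$
D\ge(1/\epsilon)^{c\lambda g/\gamma}.
$$
\end{theorem}
\begin{proof}
Let $m=\lfloor\sqrt{\kappa/g}\rfloor$. For $C$ large, $m\ge e^9$ and $m\ge2\log(g/\gamma)$, so $me^{-m}\le\gamma/g$. Define $\tau$ by $1-e^{-g\tau/8}=1/m$, so $8\le mg\tau\le16$. For a large integer $k$ put
$$
n=km,\quad T=(2n+\tfrac14)\tau\le33k/g,\quad s=e^{-2\gamma k/g}.
$$
Let $\mathsf{W}$ be the set of binary words of length $n$ with exactly $k$ ones. Its size $R$ satisfies $m^k\le R\le2^n$. A function $f:\mathsf{W}^2\to\{\pm1\}$ will be chosen in Step 4.

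{\em Step 1: the embedding.} The principal consists of two qubits, whose Pauli-$z$ eigenvalues are denoted by $z$ and $o$. Initially $z=1$ and the second qubit is maximally mixed. The operator $L_0$ is $\sqrt\kappa/2$ times Pauli-$z$ on the first qubit, and $\Ls$ is its dissipator.

The auxiliary has an idle state $|0\rangle$, and $\rho_{\rm a}=|0\rangle\langle0|$. Its other basis states, called active, are labeled by a counter $i\in\{0,\ldots,\lceil2n\tau\Omega\rceil\}$ and by $2n$ bits that form two words $w,w'$ of length $n$. Here $\Omega$ is a large rate, and $i/\Omega$ is called the clock reading. Divide $[0,2n\tau]$ into $2n$ slots of length $\tau$. The transitions are as follows.
\begin{itemize}
\item {\em Launch}, rate $\gamma/2$: the idle state moves to the active state $|1\rangle$ whose counter and bits are zero.
\item {\em Flip}, rate $g/2$: if the clock reading is in the second quarter of slot $j$ and bit $j$ is zero, this bit is set to one and $z$ is reversed.
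\item {\em Write}, rate $g/2$: if the counter is maximal and $w,w'\in\mathsf{W}$, then $o$ is set to $f(w,w')$.
\item {\em Tick}, rate $\Omega$: a counter that is not maximal increases by one.
\item {\em Reset}, rate $3\gamma/2$: an active state moves to the idle state.
\end{itemize}
Each transition $a\to a'$ has its own jump operator $\sqrt{\rm rate}\;O\otimes|a'\rangle\langle a|$. Here $O$ is the identity, or Pauli-$x$ on the first qubit for a flip. A write has two jump operators, with $O=|f(w,w')\rangle\langle\pm1|$ on the second qubit.

Ticks and resets form $\La$, and $\La\rho_{\rm a}=0$. The other transitions form $\mathcal{V}$. Their jump operators satisfy $\sum L^\dag L\le gI/2$, so \eqref{eq:bounds} holds. The solution of \eqref{eq:linear} stays diagonal and is the unnormalized classical filter of this Markov chain observed through $dY_t=\sqrt\kappa z_tdt+dW_t$, with $W$ an independent Wiener process. In particular, $\phi=\mathbb{E}[o_T\mid\mathscr{Y}_T]$ is the Pauli-$z$ expectation of the second qubit in $\varrho_{{\rm s},T}$.

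{\em Step 2: decay.} For any principal operator $\xi$, the process $y_t=\Theta_{t,r}\mathcal{QVJ}\xi$ is block diagonal in the auxiliary basis. Let $y'_t$ be its active part. Since $\Tra y_t=0$, the idle block is $-\Tra y'_t$, and $\mathcal{Q}$ alters only that block. Therefore
\begin{align*}
dy'_t&=(\Ls+\mathcal{L}'-\tfrac32\gamma)y'_tdt+\mathcal{G}y'_tdY_t\\
&\quad-\tfrac12\gamma(\Tra y'_t)\otimes|1\rangle\langle1|\,dt,
\end{align*}
where $\mathcal{L}'$ is the Lindblad generator of flips, writes and ticks, and $y'_r=\frac12\gamma\,\xi\otimes|1\rangle\langle1|$. Lemma \ref{lem:basic} for the generator $\Ls+\mathcal{L}'$ and Gronwall's inequality give $\Ez\|y'_t\|_1\le\frac12\gamma e^{-\gamma(t-r)}\Ez\|\xi\|_1$. A launch does not affect the principal, so $\mathcal{K}(t,r)\xi=\Tra\mathcal{V}y'_t$. This proves \eqref{eq:decay} with $M=1$.

{\em Step 3: an ideal clock.} In this step and the next, replace the clock reading by the exact time since the last launch, stopped at $2n\tau$. Let $B$ be the event that a write occurs by time $T$. Off $B$, the sign $o_T$ is uniform and independent of the record. Hence, for bounded $\psi$,
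\begin{equation}
\mathbb{E}[o_T\psi(Y)]=\mathbb{P}(B)\,\mathbb{E}[f(w,w')\psi(Y)\mid B], \label{eq:onB}
\end{equation}
where $w,w'$ are the words at the write.

In the absence of resets the bits are independent and equal one with probability $1/m$, so each word lies in $\mathsf{W}$ with probability at least $1/(n+1)$. Require a launch before $\tau/8$, no reset on $[0,T]$, both words in $\mathsf{W}$, and a write within $\tau/8$ of its becoming possible. This gives
\begin{equation}
\mathbb{P}(B)\ge c'k^{-2}e^{-50\gamma k/g}, \label{eq:PB}
\end{equation}
with $c'>0$ independent of $k$.

On $B$, the launch that leads to the write occurs at a time $t_*\le\tau/4$, and no other launch can produce a flip by time $T$. The flip of slot $j$, if any, occurs in $[(j-\frac34)\tau,(j-\frac14)\tau]$. Two facts follow.

First, $z$ is constant on $((j-\frac14)\tau,j\tau)$ and is determined there by the parity of the first $j$ bits. The sign of the increment of $Y$ on this interval misreads $z$ with probability at most $\frac12e^{-\kappa\tau/8}\le\frac12e^{-m}$. These $2n$ independent tests give estimates $\hat w,\hat w'$ that are both correct, conditionally on $B$, with probability at least $\exp(-2kme^{-m})\ge s$.

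Second, let $Y^1$ and $Y^2$ be the increments of the record on $[0,n\tau]$ and $[n\tau,T]$. On $B$ we have $z_{n\tau}=(-1)^k$. Given $B$ and $t_*$, the pairs $(w,Y^1)$ and $(w',Y^2)$ are thus independent, and $w,w'$ are uniform on $\mathsf{W}$.

{\em Step 4: choice of $f$.} The event $B$ and the law of $(w,w',Y)$ do not depend on $f$. Draw the values of $f$ independently and uniformly. Let $\psi_f(Y)=f(\hat w,\hat w')$, or zero if an estimate lies outside $\mathsf{W}$. The quantity $S(f)=\mathbb{E}[f(w,w')\psi_f\mid B]$ is at most one, and its mean over $f$ is the probability of correct decoding. So $S(f)\ge s/2$ with probability at least $s/2$.

By a form of Warren's theorem \cite[Corollary 2.1]{GJ95}, $a$ real polynomials of degree at most $d$ in $b\le a$ variables have at most $(8eda/b)^b$ sign patterns in $\{-1,0,1\}^a$. Let
$$
D_0=\big\lfloor Rs^2/(128\log(8eR))\big\rfloor.
$$
Since $s\ge e^{-2k}$ and $m\ge e^9$, we have $D_0\ge m^{k/2}$ for large $k$. The entries of an $R\times R$ matrix of rank at most $D_0$ are quadratic polynomials in $2RD_0$ variables. Such matrices therefore have at most $(8eR)^{2RD_0}\le e^{R^2s^2/64}$ sign patterns $\Sigma$. For each of them, Hoeffding's inequality shows that
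\begin{equation}
R^{-2}\sum_{w,w'\in\mathsf{W}}f(w,w')\Sigma_{ww'}\le s/4 \label{eq:disc}
\end{equation}
fails with probability at most $e^{-R^2s^2/32}$. For large $k$ we have $e^{-R^2s^2/64}<s/2$. Hence there is an $f$ with $S(f)\ge s/2$ that satisfies \eqref{eq:disc} for all these patterns. Fix it.

Consider a linear filter with $D\le D_0$, and let $\hat\phi$ be its estimate of $\phi$. Factoring its propagator at time $n\tau$ shows that $\hat\phi$ is almost surely a nonnegative multiple of $u(Y^2)^\top v(Y^1)$, for measurable $\mathbb{R}^D$-valued functions $u,v$. Let $\chi(Y)$ be the sign of this inner product.

Given $B$ and $t_*$, draw independently one sample of $Y^1$ for each value of $w$, and one sample of $Y^2$ for each value of $w'$, from their conditional laws. The resulting $R\times R$ matrix of inner products has rank at most $D_0$. By the second fact in Step 3, averaging \eqref{eq:disc} gives $\mathbb{E}[f(w,w')\chi\mid B]\le s/4$. By \eqref{eq:onB},
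\begin{equation}
\mathbb{E}[o_T(\psi_f-\chi)]\ge\mathbb{P}(B)s/4. \label{eq:gap}
\end{equation}

{\em Step 5: the finite clock.} Drive the ideal and actual chains by the same $W$ and the same Poisson processes for launches, flips, writes and resets. As $\Omega\to\infty$, the clock reading converges uniformly on $[0,T]$ to the ideal one in probability. Almost surely no attempted flip or write falls on the boundary of a quarter slot. The laws of $(o_T,Y)$ thus converge in total variation.

Let $P$ be the ideal value of $\mathbb{P}(B)$, and choose $\Omega$ so that the total variation distance is at most $Ps/32$. In the actual embedding, the left side of \eqref{eq:gap} is then at least $Ps/8$ for every filter with $D\le D_0$. Since $|\phi|-\phi\chi\le2|\phi-\hat\phi|$,
$$
Ps/8\le\mathbb{E}[\phi(\psi_f-\chi)]\le2\,\mathbb{E}\|\varrho_{{\rm s},T}-\hat\varrho_T\|_1.
$$
By \eqref{eq:PB} the error exceeds $e^{-53\gamma k/g}$ for large $k$. Take $k=\lfloor g\log(1/\epsilon)/(53\gamma)\rfloor$. Then $T\le\gamma^{-1}\log(1/\epsilon)$, and an error of at most $\epsilon$ forces $D>D_0\ge m^{k/2}$. As $\log m$ is at least a constant multiple of $\lambda$, the theorem follows.
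\end{proof}

In the range of Theorem \ref{thm:lower}, with $n_{\rm s}=4$, $M=1$ and horizon $\gamma^{-1}\log(1/\epsilon)$, the two theorems match as $\epsilon\to0$. The least dimension $D_*$ of a linear filter that suffices for every embedding without feedback satisfies
$$
\log D_*\asymp\frac g\gamma\,\log\Big(\frac{e\kappa}g\Big)\log\frac1\epsilon,
$$
with absolute implied constants. The three factors have a simple meaning. The relevant memory lasts about $\gamma^{-1}\log(1/\epsilon)$, interactions occur during it at rate $g$, and the time of each can carry about $\log(\kappa/g)$ bits into the record.

\section{Conclusion}
\label{sec:conclu}

This paper has shown that the stochastic Nakajima-Zwanzig equation of \cite{Nurd25} can be approximated by a recursive filter that never represents the auxiliary. For a fixed coupling bound, the size of the filter is independent of the dimension and internal speed of the auxiliary. When the kernel decays exponentially the size is polynomial in the horizon and the inverse error, and the degree has optimal order among linear filters in the range of Theorem \ref{thm:lower}.

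The result concerns scaling, and the constants have not been optimized. It assumes a bounded coupling and a product initial state. The offline computation of the scalars $c_{j\nu}$ from a model of the auxiliary is not claimed to be efficient. Since the strings do not depend on the auxiliary, however, identifying the memory reduces to estimating polynomially many scalars in a known model class. Natural next questions are how much measurement data this estimation needs, and whether the same size can be attained by a completely positive filter.

\begin{thebibliography}{99}

\bibitem{BvHJ07}
L.~Bouten, R.~van Handel, and M.~R. James, ``An introduction to quantum filtering,'' \emph{SIAM J. Control Optim.}, vol.~46, pp. 2199--2241, 2007.

\bibitem{BG09}
A.~Barchielli and M.~Gregoratti, \emph{Quantum Trajectories and Measurements in Continuous Time}, ser. Lecture Notes in Physics, vol. 782. Springer, 2009.

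\bibitem{DBG01}
B.~J. Dalton, S.~M. Barnett, and B.~M. Garraway, ``Theory of pseudomodes in quantum optical processes,'' \emph{Phys. Rev. A}, vol.~64, p. 053813, 2001.

\bibitem{Nurd23}
H.~I. Nurdin, ``Markovian embeddings of non-Markovian quantum systems: Coupled stochastic and quantum master equations for non-Markovian quantum systems,'' in \emph{Proc. IEEE Conference on Decision and Control}, 2023.

\bibitem{GPT25}
T.~Grigoletto, C.~Pellegrini, and F.~Ticozzi, ``Quantum model reduction for continuous-time quantum filters,'' arXiv:2501.13885, 2025.

\bibitem{Eme26}
J.~Emerson, ``Finite realizations and effective memory in nonlinear quantum filtering,'' arXiv:2609.09663, 2026.

\bibitem{VA23}
I.~Vilkoviskiy and D.~A. Abanin, ``A bound on approximating non-Markovian dynamics by tensor networks in the time domain,'' arXiv:2307.15592, 2023.

\bibitem{HDW26}
Z.~Huang, Z.~Ding, K.~Wang, J.~Kaye, X.~Li, and L.~Lin, ``Provably efficient long-time exponential decompositions of non-Markovian Gaussian baths,'' arXiv:2603.25708, 2026.

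\bibitem{Wang26}
H.~Wang, ``Hidden memory in continuous-time quantum processes,'' arXiv:2612.24026, 2026.

\bibitem{CL25}
C.~Chen and R.-B. Liu, ``Polynomial complexity of open quantum system problems,'' arXiv:2509.00424, 2025.

\bibitem{MKVK26}
H.~Mackay, D.~Kim, T.~V. Vu, and T.~Kuwahara, ``Optimal low-rank compression of quantum dynamics,'' arXiv:2609.27497, 2026.

\bibitem{Kim25}
D.~Kim \emph{et~al.}, ``Spectral small-incremental-entangling: Breaking quasi-polynomial complexity barriers in long-range interacting systems,'' arXiv:2509.12014, 2025.

\bibitem{Nurd25}
H.~I. Nurdin, ``Physical reduced stochastic equations for continuously monitored non-Markovian quantum systems with a Markovian embedding,'' \emph{IEEE Control Syst. Lett.}, vol.~9, pp. 1009--1014, 2025.

\bibitem{Nurd26}
H.~I. Nurdin, ``Projection operator stochastic equations for non-Markovian quantum systems under continuous measurement-based feedback,'' arXiv:2606.31321, 2026.

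\bibitem{FPM08}
D.~Feyel, A.~de~La~Pradelle, and G.~Mokobodzki, ``A non-commutative sewing lemma,'' \emph{Electron. Commun. Probab.}, vol.~13, pp. 24--34, 2008.

\bibitem{DeV98}
R.~A. DeVore, ``Nonlinear approximation,'' \emph{Acta Numerica}, vol.~7, pp. 51--150, 1998.

\bibitem{AFR85}
N.~Alon, P.~Frankl, and V.~R\"odl, ``Geometrical realization of set systems and probabilistic communication complexity,'' in \emph{Proc. 26th Symposium on Foundations of Computer Science}, 1985, pp. 277--280.

\bibitem{BG12}
A.~Barchielli and M.~Gregoratti, ``Quantum measurements in continuous time, non-Markovian evolutions and feedback,'' \emph{Phil. Trans. R. Soc. A}, vol. 370, pp. 5364--5385, 2012.

\bibitem{GJ95}
P.~W. Goldberg and M.~R. Jerrum, ``Bounding the Vapnik-Chervonenkis dimension of concept classes parameterized by real numbers,'' \emph{Machine Learning}, vol.~18, pp. 131--148, 1995.

\end{thebibliography}

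\end{document}
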